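\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{\textbf{The Proudman resonance for the nonlinear water waves equations: saturation, wave resistance and precursor waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We describe the Proudman resonance for the full two-dimensional water waves equations on arbitrarily long time intervals. The waves are forced by a storm or a landslide of small amplitude $\eps$ and shallowness $\mu\le1$, which travels at nearly critical speed. The solution has finite energy and need not be small. It is only required not to break: the depth stays between two positive constants, and the inclination of the surface stays below a fixed angle smaller than $\arcsin\frac23\approx41.8^\circ$. Let $a=\min(\eps^{1/2},\eps^{2/3}\mu^{-1/3})$. We prove that the root mean square amplitude under the disturbance is at most of order $a$, whereas linear theory predicts unbounded growth. The nonlinearity does not detune the resonance, however. In an explicit band of speeds, the energy is comparable to $a^3t$ at every large time $t$, waves of height of order $a$ run ahead of the disturbance, and a depression spreads behind it. We also show that the upper end of this band is sharp. The proofs rest on exact identities and on a positivity property of the momentum flux, and use no asymptotic model.
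\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

A pressure disturbance that crosses a sea of depth $H$ at a speed close to $\sqrt{gH}$ raises waves much higher than its static response. This is the Proudman resonance \cite{Proudman}, the usual explanation of meteotsunamis. A landslide running along the seabed has the same effect. At the critical speed, linear theory predicts unbounded growth, so it stops being valid when the wave becomes significant. Three questions remain. How high does the wave become? Does the nonlinear change of the wave speed end the resonance, or does the sea keep receiving energy? For which speeds does it keep receiving energy? We address these questions for the full equations, for as long as the waves do not break.

We consider an ideal, incompressible and irrotational fluid in one horizontal dimension, without surface tension. The density, the gravity and the depth at rest are equal to $1$. The disturbance moves to the right at speed $c>0$, and $x$ is the position relative to it. The surface pressure is $P(x)$ and the fluid occupies $\Omega_t=\{b(x)<y<1+\zeta(t,x)\}$. The velocity relative to the water at rest is $U=(u,v)=\nabla\Phi$, and
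\begin{equation}\label{ww}
\left\{\begin{aligned}
&\Delta\Phi=0&&\text{in }\Omega_t,\\
&(u-c)\,b'=v&&\text{on }y=b,\\
&\partial_t\zeta+(u-c)\,\partial_x\zeta=v&&\text{on }y=1+\zeta,\\
&\partial_t\Phi-cu+\tfrac12|U|^2+\zeta+P=0&&\text{on }y=1+\zeta.
\end{aligned}\right.
\end{equation}

B. Melinand \cite{Melinand} proved that this problem is locally well-posed. For a disturbance of amplitude $\eps$ and length $\ell$, his solutions exist for a time of order $\ell\eps^{-1/2}$. He justified linear models on shorter intervals, and showed that at $c=1$ their amplitude grows like $t$ in shallow water and like $t^{1/3}$ in intermediate depth.

What is expected afterwards comes from the forced Korteweg--de Vries equation
\begin{equation}\label{fkdv}
2\partial_t\zeta+\partial_x\big(\tfrac32\zeta^2-\delta\zeta+\tfrac13\partial_x^2\zeta+f\big)=0,\qquad \delta:=c^2-1,\quad f:=P+b .
\end{equation}
It was derived and studied by T. R. Akylas \cite{Akylas}, R. Grimshaw and N. Smyth \cite{GS} and T. Y. Wu \cite{Wu}. Their computations, and experiments such as \cite{LYW}, indicate that in a band of speeds around $1$ the flow never settles down: the drag persists and solitary waves are sent ahead. The question of such an upstream influence was raised by T. B. Benjamin \cite{Benjamin}. The band was computed formally in \cite{GS} for long disturbances and by J. W. Miles \cite{Miles} for short ones; see also the recent steady shallow water analysis of C. Li \cite{Li}.

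On the rigorous side, A. Mielke \cite{Mielke} studied steady Euler flows under small localized perturbations. T. Iguchi \cite{Iguchi} justified a forced Korteweg--de Vries equation for capillary-gravity waves on bounded intervals of the slow time, and V. Duch\^ene \cite{Duchene} studied related models for internal waves. We know of no result that describes the resonance for \eqref{ww} beyond such time scales.

The mechanism that we use can be seen on \eqref{fkdv}. Multiply this equation by a primitive of a positive weight and complete the square in $\zeta$, as in the test function method of E. Mitidieri and S. Pohozaev \cite{MP}. This gives a lower bound for the flux of water past the disturbance. Nothing tells us that \eqref{fkdv} approximates \eqref{ww} for large times, so we work with the exact balance of mass and momentum. Its flux contains the quantity $\int(u^2-v^2)\,dy+\frac12\zeta^2$, the radiation stress of M. Longuet-Higgins and R. Stewart \cite{LHS}, which has no sign.

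The main step is to show that this quantity becomes coercive after adding a time derivative, without any loss on the long waves. To do so, we apply to the short waves only a localized form of the virial identity of T. Alazard and C. Zuily \cite{AZ}, and we combine it with an inequality of Horgan--Payne type \cite{HP}. Combinations of momentum and equipartition identities were used before by T. Alazard \cite{Alazard} for stabilization, and by T. Alazard, M. Ifrim and D. Tataru \cite{AIT} for a Morawetz inequality for free waves that are assumed to remain small. Our estimate differs in that it holds along the critical ray, where its positivity comes from the nonlinearity.

In Section \ref{s2} we state the results and prove the large time estimates. In Section \ref{s3} we compute the resonant band and show that its upper end is sharp. Appendices \ref{appA} and \ref{appB} contain two elementary lemmas.

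\subsection{Notations}

Single integrals without bounds are taken over $\R$, and double integrals over $\Omega_t$. We write $A\lesssim B$, or $A=O(B)$, when $|A|\le CB$. Constants may depend on the profiles $P_0,b_0$ and on the numbers $h_{\min},h_{\max},s$ introduced below. They never depend on $\eps$, $\mu$, $c$, the time or the solution. We set $r_\pm=\max(\pm r,0)$, and we use $D=-i\partial$ for Fourier multipliers.

We denote by $\cW$ the set of smooth, positive, exponentially decaying functions $\chi$ on $\R$ such that $\int\chi=1$ and $\chi^{(j)}/\chi$ is bounded for every $j$. We fix a smooth even probability density $k$, supported in $[-1,1]$, with $\widehat k\ge0$, and we set $k_r=r^{-1}k(\cdot/r)$.

\section{Large time estimates for the forced water waves equations}\label{s2}

\subsection{The model}

We fix two profiles $P_0,b_0\in C_c^\infty((-1,1))$ and set $f_0=P_0+b_0$. For $0<\eps\le1$ and $0<\mu\le1$ we take
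\[
P(x)=\eps P_0(x/\ell),\qquad b(x)=\eps b_0(x/\ell),\qquad \ell=\mu^{-1/2}.
\]
Let $\eta=\zeta-b$, so that the depth is $h=1+\eta$. The discharge, the energy density and the energy are
\[
q=\int_b^{1+\zeta}u\,dy,\qquad e=\frac12\eta^2+\frac12\int_b^{1+\zeta}|U|^2dy,\qquad E(t)=\int e\,dx .
\]
Since $\eta=\zeta$ for $|x|\ge\ell$, the difference between $E$ and the physical energy is immaterial below. The first three equations of \eqref{ww} give the conservation of mass,
\begin{equation}\label{mass}
\partial_t\eta+\partial_x(q-c\eta)=0 .
\end{equation}
We fix once and for all $0<h_{\min}<1<h_{\max}$ and $0<s<2/\sqrt5$.

\begin{definition}
A solution of \eqref{ww} on $[0,T]$ is \emph{regular} if $\zeta\in C^1([0,T];H^3(\R))$, if $\Phi$ is $C^2$ in $(t,x,y)$ up to the boundary, and if $U$ and $\partial_t\Phi$ are bounded in $H^2(\Omega_t)$ on $[0,T]$. It is \emph{non-breaking} if moreover
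\begin{equation}\label{nb}
h_{\min}\le h\le h_{\max}\quad\text{and}\quad|\partial_x\zeta|\le s\qquad\text{on }[0,T]\times\R .
\end{equation}
\end{definition}

The solutions constructed in \cite{Melinand} from smooth data are regular. Regularity only serves to justify the integrations by parts, and none of these norms enters our constants. The slope $2/\sqrt5$ corresponds to the angle $\arcsin\frac23\approx41.8^\circ$. For comparison, the inclination of the classical steady waves is less than $31.15^\circ$, up to the highest one \cite{Amick}.

\subsection{Notations and statement of the main results}

The amplitude, length and time scales of the nonlinear resonance are
\[
a=\min\big(\eps^{1/2},\eps^{2/3}\mu^{-1/3}\big),\qquad L=\max\big(\ell,a^{-1/2}\big),\qquad t_0=\frac La+\frac{E(0)}{a^3}.
\]
If $\eps\ge\mu^2$, then $a=\sqrt\eps$ and $L=\ell$. If $\eps\le\mu^2$, then $a=(\eps\ell)^{2/3}$ and $aL^2=1$. In both cases
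\begin{equation}\label{scales}
\eps\ell=a^2L,\qquad L^{-2}\le a\le\sqrt\eps,\qquad \eps\le a^{3/2},\qquad \eps L/\ell\le a .
\end{equation}
The resonant band is the set of speeds such that $|c^2-1|<\delta_*$, where $\delta_*\ge0$ is defined by
\begin{equation}\label{band}
\delta_*^2=\sup_{\chi\in\cW}J(\chi),\qquad J(\chi)=6\int f\chi-\frac19\int\frac{(\chi'')^2}{\chi}.
\end{equation}
We show in Proposition \ref{width} that $\delta_*\lesssim a$, and that $\delta_*$ is comparable to $a$ when $\int f_0>0$.

Our first theorem states that the resonance saturates. It holds for disturbances of any sign. Recall that $\delta=c^2-1$.

\begin{thm}\label{saturation}
Let $K>0$. There exist $\eps_0,C>0$ with the following property. If $\eps\le\eps_0$, $\mu\le1$ and $|\delta|\le Ka$, then every non-breaking solution on $[0,T]$ satisfies, for $t_0\le t\le T$,
\[
\sup_{[0,t]}E\le Ca^3t,\qquad \frac1{Lt}\int_0^t\!\!\int_{-L}^Le\,dx\,dt'\le Ca^2 .
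\]
\end{thm}

The second theorem states that inside the band the resonance never stops.

\begin{thm}\label{persistence}
Let $\kappa>0$. There exist $\eps_0>0$ and $C>1$ with the following property. Assume that $\eps\le\eps_0$, $\mu\le1$ and $\delta^2\le\delta_*^2-\kappa a^2$. Let $I_\pm(t)=\{x:\ at/C\le\pm x\le Cat\}$. Then every non-breaking solution on $[0,T]$ satisfies, for $Ct_0\le t\le T$ and for both signs,
\begin{gather}
\frac{a^3t}{C}\le\int_{I_\pm(t)}e(t,x)\,dx\le E(t)\le Ca^3t,\label{law}\\
\int_0^t\!\!\int_{I_\pm(t)}\zeta_\pm(t',x)\,dx\,dt'\ge\frac1{24}\Big(\delta_*^2-\delta^2-\frac\kappa2a^2\Big)t^2 .\label{volume}
\end{gather}
Moreover, $\pm\zeta\ge a/C$ on a subset of $[0,t]\times I_\pm(t)$ of measure at least $at^2/C$.
\end{thm}

Thus the mean wave resistance $E(t)/(ct)$ is comparable to $a^3=\min(\eps^{3/2},\eps^2/\mu)$, and a fixed fraction of the energy travels faster than the disturbance. For $c>1$ both facts are purely nonlinear: the linear solution has bounded energy, and all linear waves are slower than the disturbance.

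\begin{cor}\label{alternative}
Assume that $\int f_0>0$ and let $0<\theta<1$. Let $\eps$ be small enough, $\mu\le1$ and $|c^2-1|\le\theta\delta_*$. Then, whatever its initial data, a regular solution either loses its regularity or violates \eqref{nb} in finite time, or else satisfies $a^3t/C\le E(t)\le Ca^3t$ for all $t\ge Ct_0$. In particular, no non-breaking solution is steady or time-periodic, and no global non-breaking solution has bounded energy.
\end{cor}

This follows from Theorem \ref{persistence} and Proposition \ref{width}. We do not decide between the two alternatives: our results are a priori estimates, and we do not prove that global non-breaking solutions exist inside the band.

The last theorem shows that $\delta_*$ cannot be replaced by a larger multiple of itself in these statements.

\begin{thm}\label{sharp}
Let $b_0=0$ and $\eps=\mu^2$, so that $a=\mu$ and $d_*=\delta_*/a$ depends only on $P_0$. Let $d>d_*$ and $c^2=1+da$. For $\mu$ small enough, \eqref{ww} has a steady non-breaking solution.
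\end{thm}

Until the end of Section \ref{resist}, we consider a non-breaking solution, with $|\delta|\le Ka$ and $\eps$ small. We take $\chi_0\in\cW$ and set
\[
\chi=L^{-1}\chi_0(\cdot/L),\qquad \|g\|_\chi^2=\int\chi g^2,\qquad \cM(t)=\int\chi e .
\]
Constants may also depend on $K$ and $\chi_0$; in the end $\chi_0$ will range over a finite set. We have
\begin{equation}\label{chi}
|\chi^{(j)}|\lesssim L^{-j}\chi,\qquad e^{-C|x|/L}\lesssim L\chi\lesssim e^{-|x|/(CL)} .
\end{equation}
The letter $\cR$ denotes any quantity such that
\[
|\cR|\lesssim a^{1/4}(\cM+a^2).
\]
By \eqref{scales}, the quantities $L^{-1/2}(\cM+a^2)$, $a^{5/4}\sqrt\cM$, $\eps\sqrt\cM$ and $\eps^2$ are of this type. So are
\begin{equation}\label{local}
\frac\eps\ell\int_{-\ell}^\ell e^{1/2}\lesssim\eps\sqrt{L\cM/\ell}\le a^{5/4}\sqrt\cM\qquad\text{and}\qquad\frac\eps\ell\int_{-\ell}^\ell e\lesssim a\cM .
\end{equation}

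\subsection{Integral identities}

The pressure $p=1-y-\partial_t\Phi+cu-\frac12|U|^2$ equals $P$ on the surface. The domain $\Omega_t$ is transported by the divergence-free field $(u-c,v)$. Hence, for a time-independent field $\mathbf W$, the Euler equations give
\begin{equation}\label{transport}
\ddt\iint U\cdot\mathbf W=\iint U\cdot\big((u-c)\partial_x+v\partial_y\big)\mathbf W-\iint\mathbf W\cdot\nabla(p+y).
\end{equation}
We write $z=y-b(x)\in[0,h]$. In double integrals, functions of $(x,z)$ are evaluated at this value of $z$.

\begin{prop}\label{virial}
Let $\Psi\in C^2(\R\times[0,h_{\max}])$ vanish at $z=0$ and decay exponentially in $x$, together with its derivatives of order at most two. Define
\[
V_\Psi=\iint\big[(u+b'v)\Psi_z-v\Psi_x\big]+c\int\big[\Psi(x,h)-\Psi(x,1)\big].
\]
Then
\begin{multline*}
\ddt V_\Psi=\iint\big[\Psi_{xz}(u^2-v^2)+(\Psi_{zz}-\Psi_{xx})uv+c\,v\,(\Psi_{xx}+\Psi_{zz})\big]\\
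+\int\Big(\int_1^h(\Psi_x-c^2\Psi_{xz})\,dz\Big)dx+\int f\,\Psi_x(x,1)+\rho,
\end{multline*}
where, with $[\,\cdot\,]$ denoting the supremum in $z$ of the absolute value,
\[
|\rho|\lesssim\frac\eps\ell\int_{-\ell}^\ell\Big([\Psi_{zz}]+\big([\Psi_z]+[\Psi_{xz}]+[\Psi_{zz}]\big)(e^{1/2}+e)\Big)dx .
\]
\end{prop}

\begin{proof}
Let $\Theta(x,y)=\Psi(x,y-b(x))$ and $\mathbf W=(\Theta_y,-\Theta_x)$. This field is divergence-free and tangent to the bottom, so
\[
-\iint\mathbf W\cdot\nabla p=\int P\,\frac{d}{dx}\Psi(x,h)=-\int P'\,\Psi(x,h).
\]
We also have $\ddt\iint\Theta_y=\iint[(u-c)\Theta_{xy}+v\Theta_{yy}]$. Up to a constant, $V_\Psi=\iint(U\cdot\mathbf W+c\Theta_y)$. Therefore \eqref{transport} gives
\[
\ddt V_\Psi=\iint\big[\Theta_{xy}(u^2-v^2)+(\Theta_{yy}-\Theta_{xx})uv+cv\Delta\Theta\big]+\iint(\Theta_x-c^2\Theta_{xy})-\int P'\Psi(x,h).
\]
We substitute $\Theta_x=\Psi_x-b'\Psi_z$, $\Theta_{xy}=\Psi_{xz}-b'\Psi_{zz}$, $\Theta_{yy}=\Psi_{zz}$ and
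\[
\Theta_{xx}=\Psi_{xx}-2b'\Psi_{xz}+b'^2\Psi_{zz}-b''\Psi_z .
\]
The integral of $\Psi_x-c^2\Psi_{xz}$ over $\R\times(0,1)$ vanishes. The term $-\iint b'\Psi_z=-\int b'\Psi(x,h)$ combines with the pressure term to give
\[
-\int f'\Psi(x,h)=\int f\,\Psi_x(x,1)+O\Big(\int|f'|\,[\Psi_z]\,|\eta|\Big).
\]
The functions $f'$, $b'$ and $b''$ are $O(\eps/\ell)$ and supported in $[-\ell,\ell]$. All the remaining terms therefore go into $\rho$.
\end{proof}

\begin{prop}\label{energy}
The quantity $\cH=E+\int f\eta+c\iint b'v$ satisfies
\[
\ddt\cH=-c\int f'\eta+c\iint b''(u-c)v .
\]
\end{prop}

\begin{proof}
Let $\pi=p+y-1\in H^2(\Omega_t)$. Its trace on the surface is $P+\zeta$, and we call $\pi_b$ its trace on the bottom. The Euler equations, and \eqref{transport} with $\mathbf W=(0,b')$, give
\begin{align*}
\ddt\,\frac12\iint|U|^2&=-\iint U\cdot\nabla\pi=-\int(P+\zeta)(\partial_t\zeta-c\partial_x\zeta)-c\int b'\pi_b,\\
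\ddt\iint b'v&=\iint b''(u-c)v-\int b'(P+\zeta-\pi_b).
\end{align*}
We add $c$ times the second line to the first. To conclude, we note that $\frac12\zeta^2+P\zeta$ and $\frac12\eta^2+f\eta$ differ by a function of $x$ only, and that $\int[P\partial_x\zeta-b'(P+\zeta)]=-\int f'\eta$.
\end{proof}

\subsection{Positivity of the momentum flux}

The next proposition is the only place where the slope condition is used.

\begin{prop}\label{positivity}
Let $w=w(x)$ satisfy $|w|+L|w'|\lesssim a$. Set
\[
X=\iint\chi(u-w)^2,\qquad Y=\iint\chi v^2,\qquad Z=\int\chi(\eta-w)^2 .
\]
There exist $\gamma>0$, depending only on $s$, and a function $B(t)$ with $|B|\lesssim E$, such that
\[
X-Y+\tfrac12Z+\ddt B\ge\gamma(X+Y+Z)+\cR .
\]
\end{prop}

\begin{proof}
Let $\psi$ and $\psi_b$ be the traces of $\Phi$ on the surface and on the bottom. Let $S$ be the convolution with $k_{\sqrt L}$, and let $\bar u=S\partial_x\psi$. We use the bounds of Lemma \ref{smoothing} throughout.

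\medskip\noindent\textbf{a) A Rellich identity.}
For a function $\omega(x)$, set $\tilde u=u-\omega$. Since $u_y=v_x$ and $u_x=-v_y$, we have $\frac12\partial_y(\tilde u^2-v^2)-\partial_x(\tilde uv)=\omega'v$. The divergence theorem then gives, for a decaying function $g(x,y)$,
\begin{equation}\label{rellich}
\int g|_{y=1+\zeta}\,\cN^\omega-\int g|_{y=b}\,\cN_b^\omega=\iint\Big[\tfrac12g_y(\tilde u^2-v^2)-g_x\tilde uv+g\omega'v\Big].
\end{equation}
Here $\cN^\omega=\frac12(\tilde u^2-v^2)+\tilde uv\,\partial_x\zeta$ on the surface, and $\cN_b^\omega=\frac12(\tilde u^2-v^2)+\tilde uv\,b'$ on the bottom. The boundary condition on the bottom gives
\begin{equation}\label{bottom}
\cN_b^\omega=\tfrac12(1+b'^2)\tilde u^2-\tfrac12b'^2(c-\omega)^2 .
\end{equation}
Since $\partial_x\psi_b=(1+b'^2)u-cb'^2$ there, we also get
\begin{equation}\label{bottom0}
\cN_b^0\ge\tfrac12(1-C\eps^2)(\partial_x\psi_b)^2-C\eps^2 .
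\end{equation}

\medskip\noindent\textbf{b) Control of the vertical velocity.}
Let $\omega=w$ or $\omega=\bar u$. In both cases $\|\omega\|_\chi^2+L\|\omega'\|_\chi^2\lesssim\cM+a^2$. We take $g=\chi\,(1+\zeta-y)$ in \eqref{rellich}. By \eqref{bottom}, the left-hand side is at most $C\eps^2(1+\|\omega\|^2_\chi)=\cR$. The terms containing $\chi'$ or $\omega'$ are also of type $\cR$. Hence
\[
Y\le\iint\chi\big(\tilde u^2+2s|\tilde uv|\big)+\cR .
\]
Let $\Gamma=(s+\sqrt{1+s^2})^2$. Our assumption on $s$ means that $1<\Gamma<5$. Using $2|\tilde uv|\le\Gamma^{1/2}\tilde u^2+\Gamma^{-1/2}v^2$ and $2s=\Gamma^{1/2}-\Gamma^{-1/2}$, we obtain
\begin{equation}\label{korn}
Y\le\Gamma X+\cR\qquad\text{and}\qquad Y\le\Gamma\iint\chi(u-\bar u)^2+\cR .
\end{equation}

\medskip\noindent\textbf{c) Equipartition for the short waves.}
Let $A=\int\chi\eta\,(1-S)\psi$. Then $|A|\lesssim\sqrt L\,\cM\lesssim E$. With $\cD=\partial_t-c\partial_x$, the surface equations give $\cD\psi=-\eta-f-\cN^0$. Since $\int\chi'\eta(1-S)\psi$ and $\int\chi\eta(1-S)f$ are of type $\cR$, we have
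\begin{equation}\label{dA}
\ddt A=\int\chi\,\cD\eta\,(1-S)\psi-\int\cN^0\,(1-S)(\chi\eta)-\int\chi\eta\,(1-S)\eta+\cR .
\end{equation}

For the first term we use $\cD\eta=\cD\zeta+cb'$, and Green's formula for $\iint U\cdot\nabla\big(\chi(\Phi-S\psi)\big)$. This term equals
\[
\iint\chi\big(|U|^2-u\bar u\big)+\iint\chi'u\,(\Phi-S\psi)+c\int\chi b'(\psi-\psi_b)=\iint\chi\big(|U|^2-u\bar u\big)+\cR .
\]

For the second term we apply \eqref{rellich} with $\omega=0$ and $g=\chi\,(z-1)-S(\chi\eta)$. The trace of $g$ on the surface is $(1-S)(\chi\eta)$. We have $g_y=\chi$, and $|g_x|\lesssim(L^{-1/2}+\eps)\chi$ because $\eta$ is bounded. Thus
\[
-\int\cN^0(1-S)(\chi\eta)=\frac12\iint\chi(v^2-u^2)+\int\big(\chi+S(\chi\eta)\big)\cN_b^0+\cR .
\]
Since $h\ge h_{\min}$, we have $\chi+S(\chi\eta)=S(\chi h)+(1-S)\chi=(1+O(L^{-1/2}))\,S(\chi h)$. By Jensen's inequality,
\[
\int S(\chi h)(\partial_x\psi_b)^2=\int\chi h\,S\big((\partial_x\psi_b)^2\big)\ge\int\chi h\,(S\partial_x\psi_b)^2=\iint\chi\bar u^2+\cR .
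\]
Together with \eqref{bottom0}, this gives $\int(\chi+S(\chi\eta))\,\cN_b^0\ge\frac12\iint\chi\bar u^2+\cR$.

For the third term, let $G=\sqrt\chi\,\eta$ and $G_1=\sqrt\chi\,(\eta-w)$. The ratio $\chi(x')/\chi(x)$ is $1+O(L^{-1/2})$ when $|x-x'|\le\sqrt L$, and $\|(1-S)(\sqrt\chi\,w)\|_{L^2}\lesssim aL^{-1/2}$. Moreover $0\le1-S\le1$ as an operator on $L^2$. Hence
\[
\int\chi\eta\,(1-S)\eta=\int G\,(1-S)G+\cR=\int G_1(1-S)G_1+\cR\le Z+\cR .
\]

We insert these three estimates in \eqref{dA} and use \eqref{korn}:
\[
\ddt A\ge\frac12\iint\chi(u-\bar u)^2+\frac32Y-Z+\cR\ge\Big(\frac32+\frac1{2\Gamma}\Big)Y-Z+\cR .
\]

\medskip\noindent\textbf{d) Conclusion.}
Let $\gamma=\frac{5-\Gamma}{16\Gamma}\in(0,\frac14)$ and $B=(\frac12-\gamma)A$. Using \eqref{korn} again, we get
\[
X-Y+\tfrac12Z+\ddt B\ge\gamma(X+Z)+\Big[\frac{1-\gamma}\Gamma-1+\Big(\frac12-\gamma\Big)\Big(\frac32+\frac1{2\Gamma}\Big)\Big]Y+\cR .
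\]
The bracket is at least $\frac{5-\Gamma}{4\Gamma}-3\gamma=\gamma$.
\end{proof}

\subsection{A Morawetz estimate at the critical speed}

We fix a probability density $\vartheta\in C_c^\infty((1,2))$ and a sign $\pm$. For $R\ge L$ we set
\[
\vartheta_R(x)=R^{-1}\vartheta(\pm x/R),\qquad\varphi(x)=\int_{-\infty}^x(\chi-\vartheta_R).
\]
Then $\varphi$ decays exponentially, $|\varphi|\le1$ and $\|\varphi\|_{L^2}\lesssim\sqrt R$.

\begin{prop}\label{morawetz}
Let $\sigma>0$, and let $\eps$ be small enough depending on $\sigma$. There is a constant $C$, depending on $\sigma$ but not on $R$, and a function $\cA(t)$ such that
\begin{gather}
\ddt\cA\ge\frac16\big(J(\chi)-\delta^2\big)-\frac\sigma2a^2+\frac\cM C-\frac{CE}R,\label{mor1}\\
\Big|\cA-\int\varphi\,(q+c\eta)\Big|\le C\big(\sqrt{aRE}+E\big).\label{mor2}
\end{gather}
\end{prop}

\begin{proof}
We apply Proposition \ref{virial} with $\Psi=\varphi z-\frac16\varphi''z^3$. We have $\Psi_{xx}+\Psi_{zz}=-\frac16\varphi''''z^3$, and
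\[
\int_1^h(\Psi_x-c^2\Psi_{xz})\,dz=\varphi'\big(\tfrac12\eta^2-\delta\eta\big)+\tfrac13\varphi'''\eta+O\big(|\varphi'''|(\eta^2+a|\eta|)\big).
\]
On $[-\ell,\ell]$ we have $[\Psi_z]+[\Psi_{xz}]\lesssim1$ and $[\Psi_{zz}]\lesssim L^{-2}$. Hence $\rho=\cR$ by \eqref{scales} and \eqref{local}.

The other terms are linear in $\varphi'=\chi-\vartheta_R$. Since $R^{-2}\le a$, and since $f$ and $\vartheta_R$ have disjoint supports, the contribution of $\vartheta_R$ is $O(F)$, where
\[
F=E/R+a\sqrt{E/R}.
\]
To write the contribution of $\chi$, we set
\[
w=\frac{\delta\chi-\frac13\chi''}{3\chi},\qquad\text{so that}\quad|w|+L|w'|\lesssim a .
\]
By \eqref{chi}, the terms that contain a derivative of $\chi$, other than $\frac13\int\chi''\eta$, are bounded by $C(L^{-1}\cM+aL^{-1}\sqrt\cM+a^3)=\cR$. Therefore
\[
\ddt V_\Psi=\iint\chi(u^2-v^2)+\int\chi\big(\tfrac12\eta^2-3w\eta+f\big)+\cR+O(F).
\]

We now complete the squares, using $\int u^2dy=\int(u-w)^2dy+2wq-w^2h$. Since $\int\chi w^2\eta$ and $(c-1)\int\chi w\eta$ are of type $\cR$, we find
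\[
\ddt V_\Psi=X-Y+\tfrac12Z+2\int\chi w\,(q-c\eta)+\int\chi\big(f-\tfrac32w^2\big)+\cR+O(F).
\]
As $\int\chi''=0$, the last integral is exactly $\frac16(J(\chi)-\delta^2)$.

To remove the linear term, let $\varphi_1$ be the decaying primitive of $2\chi w-2\vartheta_R\int\chi w$. Then $\|\varphi_1\|_{L^2}\lesssim a\sqrt R$, and \eqref{mass} gives
\[
\ddt\int\varphi_1\eta=2\int\chi w\,(q-c\eta)+O(F).
\]
We set $\cA=V_\Psi-\int\varphi_1\eta+B$. By Proposition \ref{positivity},
\[
\ddt\cA\ge\tfrac16\big(J(\chi)-\delta^2\big)+\gamma(X+Y+Z)-Ca^{1/4}(\cM+a^2)-CF .
\]
We have $X+Y+Z\ge\max(0,\cM-Ca^2)$. Hence $\gamma(X+Y+Z)\ge\gamma'\cM-\frac\sigma6a^2$ for some $\gamma'>0$ depending on $\sigma$. Also $CF\le\frac\sigma6a^2+C_\sigma E/R$. Taking $\eps$ small gives \eqref{mor1}.

Finally, $|V_\Psi-\int\varphi(q+c\eta)|\lesssim(\|\varphi'\|_{H^2}+\|b'\|_{L^2})\sqrt E\lesssim(L^{-1/2}+\eps)\sqrt E$. By \eqref{scales} this is $O(\sqrt{aRE})$, which proves \eqref{mor2}.
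\end{proof}

\subsection{Control of the wave resistance}\label{resist}

\begin{prop}\label{drag}
For $0\le t\le T$ we have $E(t)\lesssim a^3(t_0+t)+a\int_0^t\cM$.
\end{prop}

\begin{proof}
It is enough to find a function $\widetilde\cH(t)$ such that
\begin{equation}\label{goal}
|\widetilde\cH-E|\lesssim a\sqrt{LE},\qquad\Big|\ddt\widetilde\cH\Big|\lesssim a(\cM+a^2),
\end{equation}
because $a^3t_0=a^2L+E(0)$. The function $\cH$ satisfies the first bound. If $\eps\ge\mu^2$, then $\ell=L$ and $\eps=a^2$, and $\cH$ satisfies the second bound too, by Proposition \ref{energy} and \eqref{local}.

Assume now that $\eps\le\mu^2$, so that $aL^2=1$ and $\eps\le\eps\ell=a/L$. We have
\begin{equation}\label{dH}
\ddt\cH=-c\Big(\int f'\eta+c\iint b''v\Big)+O(a\cM),
\end{equation}
and we remove the linear terms by means of Proposition \ref{virial}.

Let $f_1=k_L*f$. The first two moments of $f-f_1$ vanish, so $f-f_1=r''$ with $r$ supported in $[-2L,2L]$. Since $\|f\|_{L^1}\lesssim a/L$,
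\[
|r|\lesssim a,\qquad|r^{(j+1)}|+|b^{(j)}|\lesssim a/L\quad(j\ge0),\qquad|f_1'|\lesssim a^2\chi .
\]
For $0\le z\le1$ we define $\Psi=m_1(D,z)r+m_2(D,z)b$, where
\[
m_1=\frac{\xi^2\sinh\xi z}{\xi\cosh\xi-\sinh\xi},\qquad m_2=1-\frac{\cosh\xi(1-z)}{\cosh\xi}+\frac{1-\sech\xi}{\xi^2}\,m_1 .
\]
A direct computation gives
\begin{equation}\label{bvp}
\Psi_{xx}+\Psi_{zz}=b'',\qquad\Psi|_{z=0}=0,\qquad(\Psi-\Psi_z)|_{z=1}=f-f_1 .
\end{equation}

The nonzero roots of $\tanh\xi=\xi$ are purely imaginary, of modulus larger than $\pi$. Hence $m_1$ and $m_2$ are holomorphic near the strip $|\mathrm{Im}\,\xi|\le1$, where $|\partial_z^jm_i|\lesssim(1+|\xi|)^{j+1}$. Shifting the contour of integration shows that the kernel of $(4+D^2)^{-3}\partial_z^jm_i(D,z)$ is $O(e^{-|x|})$ for $j\le2$. Moreover $e^{-|\cdot|}*\mathbf 1_{[-2L,2L]}\lesssim L\chi$ by \eqref{chi}, since $L$ is large. Therefore
\begin{equation}\label{Psibounds}
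|\partial_z^j\Psi|\lesssim aL\chi,\qquad|\partial_x^i\partial_z^j\Psi|+|\Psi_{zz}|\lesssim a\chi\qquad(i=1,2,\ j\le2),
\end{equation}
where the bound for $\Psi_{zz}$ comes from \eqref{bvp}. We extend $\Psi$ to $1\le z\le h_{\max}$ by its second order Taylor polynomial at $z=1$. The bounds \eqref{Psibounds} still hold, and $|\Psi_{xx}+\Psi_{zz}-b''|\lesssim a\chi\,(z-1)_+\le a\chi|\eta|$ in $\Omega_t$.

We now apply Proposition \ref{virial}. The first integral is $c\iint b''v+O(a\cM)$. By \eqref{bvp} and \eqref{Psibounds},
\[
\int_1^h(\Psi_x-c^2\Psi_{xz})\,dz=\eta\big(f'-f_1'-\delta\Psi_{xz}(x,1)\big)+O(a\chi\eta^2)=f'\eta+O\big(a\chi(a|\eta|+\eta^2)\big).
\]
Also $\int f\Psi_x(x,1)\lesssim a^3$, and $|\rho|\lesssim\eps a/L+a(\cM+a^2)$ by \eqref{local}, with $\eps a/L\le a^3$. Hence
\[
\ddt V_\Psi=\int f'\eta+c\iint b''v+O\big(a(\cM+a^2)\big).
\]
Finally $|V_\Psi|\lesssim aL\int\chi e^{1/2}\lesssim a\sqrt{LE}$. In view of \eqref{dH}, the function $\widetilde\cH=\cH+cV_\Psi$ satisfies \eqref{goal}.
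\end{proof}

\subsection{Saturation and persistence}

Given $\sigma>0$, Lemma \ref{weights} allows us to choose $\chi_0$ in a finite set, independent of $\eps$ and $\mu$, in such a way that $J(\chi)\ge\delta_*^2-3\sigma a^2$. All the preceding constants are then uniform, and \eqref{mor1} becomes
\begin{equation}\label{master}
\ddt\cA\ge Q-\sigma a^2+\frac\cM C-\frac{CE}R,\qquad Q:=\frac{\delta_*^2-\delta^2}6 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{saturation}]
Fix $t\in[t_0,T]$ and let $E^*=\sup_{[0,t]}E$. We take $\sigma=1$ and $R=nat$ with $n\ge1$, so that $R\ge L$. Integrating \eqref{master} and using \eqref{mor2}, we get
\begin{equation}\label{intM}
\int_0^t\cM\lesssim a^2t+\sqrt{natE^*}+E^*+\frac{E^*}{na}.
\end{equation}
Proposition \ref{drag} then gives
\[
E^*\le C\Big(a^3t+\sqrt{na^3tE^*}+aE^*+\frac{E^*}n\Big),
\]
with $C$ independent of $n$. We fix $n\ge4C$ and take $\eps$ so small that $na\le1$. Then $E^*\lesssim a^3t$, and \eqref{intM} gives $\int_0^t\cM\lesssim a^2t$. Since $\chi\gtrsim1/L$ on $[-L,L]$, the theorem follows.
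\end{proof}

\begin{proof}[Proof of Theorem \ref{persistence}]
We have $|\delta|\le\delta_*\lesssim a$, so Theorem \ref{saturation} applies, and $\frac\kappa6a^2\le Q\lesssim a^2$. We take $\sigma=\kappa/96$. Let $n\ge1$, fix $t\in[n^3t_0,T]$ and take $R=nat$. We define
\[
\widetilde\varphi(x)=\pm\mathbf 1_{\{\pm x\ge at/n\}}\int_{|x|/R}^\infty\vartheta .
\]
This function is supported in $I=\{at/n\le\pm x\le2nat\}$, and $0\le\pm\widetilde\varphi\le1$. Since $L\le at/n$, we have $\|\varphi-\widetilde\varphi\|_{L^2}^2\lesssim at/n$, and $\eta=\zeta$ on $I$.

We integrate \eqref{master} over $[0,t']$ with $t'\le t$. Using \eqref{mor2}, $E^*\lesssim a^3t$ and $E(0)\le a^3t/n^3$, we obtain
\[
\int\widetilde\varphi\,(q+c\eta)(t')\ge Qt'-\sigma a^2t-C\big(n^{-1/2}+\sqrt{na}\big)a^2t,
\]
with $C$ independent of $n$. We fix $n$ large and then take $\eps$ small, so that $na\le1$ and
\begin{equation}\label{push}
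\int\widetilde\varphi\,(q+c\eta)(t')\ge Qt'-2\sigma a^2t\qquad(0\le t'\le t).
\end{equation}
At $t'=t$ the right-hand side is at least $\kappa a^2t/8$. The left-hand side is at most $C(at\int_Ie)^{1/2}$ by the Cauchy--Schwarz inequality. This proves \eqref{law}.

It remains to separate $\eta$ from $q$. Let $\varphi_2$ be the compactly supported primitive of $\widetilde\varphi-\vartheta_t\int\widetilde\varphi$, where $\vartheta_t$ stands for $\vartheta_R$ with $R$ replaced by $t$. It is supported in $[-2t,2t]$, and $|\varphi_2|\lesssim at$. By \eqref{mass},
\[
\int_0^t\!\!\int\widetilde\varphi\,(q-c\eta)=\Big[\int\varphi_2\eta\Big]_0^t+\Big(\int\widetilde\varphi\Big)\int_0^t\!\!\int\vartheta_t\,(q-c\eta)=O\big(at\sqrt{tE^*}\big)=O(a^{5/2}t^2).
\]
We subtract this from the integral of \eqref{push} over $[0,t]$ and divide by $2c=2+O(a)$. For $\eps$ small we get
\[
\int_0^t\!\!\int_I\zeta_\pm\ge\int_0^t\!\!\int\widetilde\varphi\,\eta\ge\Big(\frac Q4-2\sigma a^2\Big)t^2,
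\]
which is \eqref{volume}.

In particular, this integral is at least $\kappa a^2t^2/48$. The set $[0,t]\times I$ has measure at most $2nat^2$, so at least half of the integral comes from the subset where $\pm\zeta\ge\kappa a/(192n)$. Since $\int_0^t\int_I\zeta^2\lesssim a^3t^2$, the Cauchy--Schwarz inequality shows that this subset has measure at least $at^2/C$.
\end{proof}

\begin{remark}
The slope condition is only needed near the disturbance, namely for $|x|\le C_1L\log T$ with $C_1$ large. Indeed, multiply $g$ by a cutoff to this interval in step b) of Proposition \ref{positivity}. By \eqref{chi} and $\|\bar u\|_{L^2}^2\lesssim E$, the additional error is $O((E+a^2)/T)$. It is absorbed in \eqref{master}, because we only use $R\le T$, and $T\ge t_0\ge1/a$.
\end{remark}

\section{The resonant band}\label{s3}

\subsection{Shallow waters and intermediate depths}

\begin{prop}\label{width}
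We have $\delta_*\lesssim a$, and $\delta_*^2/\eps\to6\max f_0$ as $\eps/\mu^2\to\infty$. If $\int f_0>0$, then $\delta_*\gtrsim a$ for all $\eps$ and $\mu$, and $\delta_*\sim(\frac94\int f)^{2/3}$ as $\eps/\mu^2\to0$.
\end{prop}

\begin{proof}
We use the notations of Appendix \ref{appA}, where $\delta_*^2=a^2j(\lambda,\nu)$. The two bounds are contained in Lemma \ref{weights}. Since $j$ is continuous, it remains to compute $j(1,0)$ and $j(0,1)$. Concentrating $\chi_0$ at a maximum point of $f_0$ gives $j(1,0)=6\max f_0$.

Let $M=\int f_0>0$ and $d=(9M/4)^{2/3}$. Let $W(X)=d\sech^2\big(\frac12\sqrt{3d}\,(|X|+X_0)\big)$, where $X_0>0$ is such that $W(0)=2d/3$. Then $W''(0^\pm)=0$, and $-\frac13W''+dW-\frac32W^2$ is $M$ times the Dirac mass at $0$. Hence, for $\chi_0\in\cW$,
\[
6M\chi_0(0)=\int\Big[6\big(d\chi_0-\tfrac13\chi_0''\big)W-9\chi_0W^2\Big]\le\int\frac{(d\chi_0-\frac13\chi_0'')^2}{\chi_0}=d^2+\frac19\int\frac{(\chi_0'')^2}{\chi_0}.
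\]
Equality holds when $\chi_0$ is the normalized multiple of $|W'|$. This function is positive and of class $C^2$, it satisfies $d\chi_0-\frac13\chi_0''=3W\chi_0$, and its mollifications belong to $\cW$. Thus $j(0,1)=d^2$.
\end{proof}

The first limit is the hydraulic band of \cite{GS}. The second is the upper limit of the transcritical range found in \cite{Miles}. The formal range of \cite{Miles} extends further on the subcritical side, where we do not claim optimality. For a long pressure rise of $3$ hPa over $50$ m of water, we have $\eps\approx6\cdot10^{-4}$. The amplitude scale $aH$ is then about $1.2$ m, and the band consists of the speeds within about $3\%$ of $\sqrt{gH}$.

If $f\le0$, then $\delta_*=0$ and only Theorem \ref{saturation} applies. This agrees with the steady critical flows over a dip computed in \cite{KBB}.

\subsection{Steady solutions beyond the band}

The construction of steady flows near the critical speed is classical \cite{Mielke}. The point here is that they exist down to the value \eqref{band}.

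\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{a) The limit equation.} We claim that for every $d>d_*$ there is $W\in H^\infty(\R)$ such that
\begin{equation}\label{steady}
-\tfrac13W''+dW=\tfrac32W^2+P_0,\qquad\mathcal L:=-\tfrac13\partial_X^2+d-3W\ \text{ is positive and invertible.}
\end{equation}
For large $d$ this follows from the contraction principle. Let $d_1\ge0$ be the smallest number such that \eqref{steady} can be solved for all $d>d_1$, and suppose that $d_1>d_*$.

Testing the equation with $W$ and using $\int W\mathcal LW\ge0$, we get $\int(\frac13W'^2+dW^2)\le2\int P_0W$. The solutions are therefore bounded in $H^1$ as $d\downarrow d_1$. A weak limit $W$ solves the equation for $d=d_1$, with $\mathcal L\ge0$. If $\mathcal L$ were invertible, the implicit function theorem would contradict the minimality of $d_1$. The essential spectrum of $\mathcal L$ is $[d_1,\infty)$, so $0$ is its lowest eigenvalue.

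Let $\chi_0>0$ be the corresponding eigenfunction, with $\int\chi_0=1$. It decays exponentially, and $\chi_0''/\chi_0=3d_1-9W$ is bounded with all its derivatives. Hence $\chi_0\in\cW$. Testing the equation with $\chi_0$ gives $\int P_0\chi_0=\frac32\int\chi_0W^2$, that is,
\[
6\int P_0\chi_0=\int\frac{(d_1\chi_0-\frac13\chi_0'')^2}{\chi_0}=d_1^2+\frac19\int\frac{(\chi_0'')^2}{\chi_0}.
\]
Thus $d_1\le d_*$, a contradiction.

\medskip\noindent\textbf{b) The water waves equations.}
Here $L=\ell=a^{-1/2}$. Let $T_a=i\tanh(\sqrt aD)$ and $M_a=\tanh(\sqrt aD)/(\sqrt aD)$. Given a real $V\in H^4(\R)$, there is a holomorphic function $\mathcal Z$ on the strip $\R+i(0,1)$, real on the real axis, whose values at the points $LX+i$ satisfy
\[
\mathcal Z'=1+aV+ia\,T_aV,\qquad\mathrm{Im}\,\mathcal Z=1+aM_aV,\qquad\mathrm{Re}\,\mathcal Z=L\Big(X+a\int_0^XV\Big).
\]
For $V$ in a bounded set and $a$ small, we have $|\mathcal Z'-1|\lesssim a$. Hence $\mathcal Z$ maps the strip conformally onto a domain $\{0<y<1+\zeta(x)\}$ with $|\zeta|+|\zeta'|\lesssim a$. The potential $\Phi=c(x-\mathrm{Re}\,\mathcal Z^{-1})$ has the required regularity and satisfies the first three equations of \eqref{ww}. The last equation reads
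\[
\frac{c^2}2\Big(\frac1{(1+aV)^2+a^2(T_aV)^2}-1\Big)+aM_aV+a^2P_0\Big(X+a\int_0^XV\Big)=0 .
\]
Dividing by $a^2$, we write it as $\mathcal F_a(V)=0$, where
\[
\mathcal F_a(V)=V-\Big(d+\frac{1-M_a}a\Big)^{-1}\Big[\frac{c^2}2\big(3V^2-(T_aV)^2\big)+a\,\mathcal C_a(V,T_aV)+P_0\Big(X+a\int_0^XV\Big)\Big].
\]
The function $\mathcal C_a$ is smooth, uniformly in $a$, and vanishes at the origin.

As $a\to0$, the symbol of the inverse operator converges uniformly to $(d+\xi^2/3)^{-1}$. Also $T_a$ has norm at most $1$, and $T_aW\to0$ in $H^4$. Hence $\mathcal F_a(W)\to0$ in $H^4$, and $\mathcal F_a'(W)$ converges in operator norm to the invertible operator $(d-\frac13\partial_X^2)^{-1}\mathcal L$. The second derivative of $\mathcal F_a$ is uniformly bounded near $W$. By the inverse function theorem, $\mathcal F_a$ has a zero near $W$ for small $a$.
\end{proof}

\appendix

\section{The weights}\label{appA}

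Let $\lambda=\ell/L$ and $\nu=a^{-2}L^{-4}$. Then $(\lambda,\nu)=(1,\mu^2/\eps)$ if $\eps\ge\mu^2$, and $(\lambda,\nu)=((\eps/\mu^2)^{1/3},1)$ otherwise. So $(\lambda,\nu)$ lies in the compact set $\Sigma=\{(\lambda,\nu)\in[0,1]^2:\max(\lambda,\nu)=1\}$. For $\chi=L^{-1}\chi_0(\cdot/L)$ we have $J(\chi)=a^2j_{\chi_0}(\lambda,\nu)$, where
\[
j_{\chi_0}(\lambda,\nu)=6\int f_0(X)\chi_0(\lambda X)\,dX-\frac\nu9\,\mathcal I,\qquad\mathcal I=\int\frac{(\chi_0'')^2}{\chi_0}.
\]
Thus $\delta_*^2=a^2j(\lambda,\nu)$ with $j=\sup_{\chi_0\in\cW}j_{\chi_0}$.

\begin{lemma}\label{weights}
The function $j$ is finite, nonnegative and continuous on $\Sigma$. It is positive if $\int f_0>0$. For every $\sigma>0$ there is a finite set $\cW_\sigma\subset\cW$ such that $\max_{\chi_0\in\cW_\sigma}j_{\chi_0}\ge j-\sigma$ on $\Sigma$.
\end{lemma}

\begin{proof}
Using the weights $\theta\chi_0(\theta\,\cdot)$ with $\theta$ small, we get $j\ge6\theta\chi_0(0)\int f_0-C\theta^2$. This proves the two statements on the sign.

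On the segment $\lambda=1$, the function $j$ is a supremum of affine functions of $\nu$, and it is at most $6\max f_0$. A finite, convex and lower semicontinuous function on $[0,1]$ is continuous.

On the segment $\nu=1$, we use $\|\chi_0'\|_\infty\le\int|\chi_0''|\le\mathcal I^{1/2}$ and $\|\chi_0\|_\infty^2\le2\int\chi_0|\chi_0'|\le2\mathcal I^{1/2}$. They give $j_{\chi_0}\le C\mathcal I^{1/4}-\mathcal I/9$. So $j$ is finite, and the supremum may be restricted to weights with $\mathcal I\le C$. For these weights $j_{\chi_0}$ is uniformly Lipschitz in $\lambda$, and so is $j$.

Finally, the open sets $\{j_{\chi_0}>j-\sigma\}$ cover $\Sigma$, and we extract a finite subcover.
\end{proof}

\section{Useful estimates}\label{appB}

We keep the notations of the proof of Proposition \ref{positivity}. By \eqref{chi}, $\chi(x')/\chi(x)=1+O(L^{-1/2})$ when $|x-x'|\le\sqrt L$. Hence
\begin{equation}\label{S}
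\|\partial_x^jSg\|_\chi\lesssim L^{-j/2}\|g\|_\chi,\qquad\|(1-S)g\|_\chi\lesssim\sqrt L\,\|g'\|_\chi .
\end{equation}

\begin{lemma}\label{smoothing}
We have $|\psi-\psi_b|\lesssim e^{1/2}$ and
\[
\|\bar u\|_\chi+\sqrt L\,\|\partial_x\bar u\|_\chi+\sqrt L\,\|\bar u-S\partial_x\psi_b\|_\chi+\frac1{\sqrt L}\Big\|\sup_y|\Phi-S\psi|\Big\|_\chi\lesssim\sqrt\cM .
\]
The same bounds hold with $\chi$ replaced by $1$ and $\cM$ by $E$.
\end{lemma}

\begin{proof}
Let $\phi(x)=h_{\min}^{-1}\int_0^{h_{\min}}\Phi(x,b(x)+z)\,dz$. By the Cauchy--Schwarz inequality, $|\phi'|\lesssim e^{1/2}$ and $\sup_y|\Phi-\phi|\lesssim e^{1/2}$. This gives the first bound. The others follow from \eqref{S} and the identities
\begin{gather*}
\bar u=S\phi'+\partial_xS(\psi-\phi),\qquad\bar u-S\partial_x\psi_b=\partial_xS(\psi-\psi_b),\\
\Phi-S\psi=(\Phi-\phi)+(1-S)\phi-S(\psi-\phi).\qedhere
\end{gather*}
\end{proof}

{\small
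\begin{thebibliography}{99}
\bibitem{Akylas} T. R. Akylas. On the excitation of long nonlinear water waves by a moving pressure distribution. \emph{J. Fluid Mech.} 141 (1984).
\bibitem{Alazard} T. Alazard. Stabilization of gravity water waves. \emph{J. Math. Pures Appl.} 114 (2018).
\bibitem{AIT} T. Alazard, M. Ifrim and D. Tataru. A Morawetz inequality for water waves. \emph{Amer. J. Math.} 144 (2022).
\bibitem{AZ} T. Alazard and C. Zuily. Virial theorems and equipartition of energy for water-waves. arXiv:2304.07872.
\bibitem{Amick} C. J. Amick. Bounds for water waves. \emph{Arch. Rational Mech. Anal.} 99 (1987).
\bibitem{Benjamin} T. B. Benjamin. Upstream influence. \emph{J. Fluid Mech.} 40 (1970).
\bibitem{Duchene} V. Duch\^ene. Asymptotic models for the generation of internal waves by a moving ship, and the dead-water phenomenon. \emph{Nonlinearity} 24 (2011).
\bibitem{GS} R. H. J. Grimshaw and N. Smyth. Resonant flow of a stratified fluid over topography. \emph{J. Fluid Mech.} 169 (1986).
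\bibitem{HP} C. O. Horgan and L. E. Payne. On inequalities of Korn, Friedrichs and Babu\v ska--Aziz. \emph{Arch. Rational Mech. Anal.} 82 (1983).
\bibitem{Iguchi} T. Iguchi. A mathematical justification of the forced Korteweg--de Vries equation for capillary-gravity waves. \emph{Kyushu J. Math.} 60 (2006).
\bibitem{KBB} J. S. Keeler, B. J. Binder and M. G. Blyth. On the critical free-surface flow over localised topography. \emph{J. Fluid Mech.} 832 (2017).
\bibitem{LYW} S.-J. Lee, G. T. Yates and T. Y. Wu. Experiments and analyses of upstream-advancing solitary waves generated by moving disturbances. \emph{J. Fluid Mech.} 199 (1989).
\bibitem{Li} C. Li. The Proudman resonance modified: forced waves in shallow water -- the suppression of resonance by nonlinearity. arXiv:2607.25930.
\bibitem{LHS} M. S. Longuet-Higgins and R. W. Stewart. Radiation stresses in water waves; a physical discussion, with applications. \emph{Deep-Sea Res.} 11 (1964).
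\bibitem{Melinand} B. Melinand. A mathematical study of meteo and landslide tsunamis: the Proudman resonance. \emph{Nonlinearity} 28 (2015); arXiv:1503.07028.
\bibitem{Mielke} A. Mielke. Steady flows of inviscid fluids under localized perturbations. \emph{J. Differential Equations} 65 (1986).
\bibitem{Miles} J. W. Miles. Stationary, transcritical channel flow. \emph{J. Fluid Mech.} 162 (1986).
\bibitem{MP} E. Mitidieri and S. I. Pohozaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.} 234 (2001).
\bibitem{Proudman} J. Proudman. The effects on the sea of changes in atmospheric pressure. \emph{Geophys. Suppl. Mon. Not. R. Astron. Soc.} 2 (1929).
\bibitem{Wu} T. Y. Wu. Generation of upstream advancing solitons by moving disturbances. \emph{J. Fluid Mech.} 184 (1987).
\end{thebibliography}}

\end{document}
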